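\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand{\Cs}{\mathrm{C}^*}
\newcommand{\dimnuc}{\mathrm{dim}_{\mathrm{nuc}}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dom}{\operatorname{dom}}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}

\title[Nuclear dimension of Smale space $\mathrm{C}^*$-algebras]{A direct proof of finite nuclear dimension and classification for Smale space $\mathrm{C}^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Deeley and Strung that the stable, unstable and homoclinic $\Cs$-algebras of an irreducible Smale space have finite nuclear dimension, so that in the mixing case the homoclinic algebra is classified by its Elliott invariant. One partition of unity, transported by the dynamics, cuts each of the three algebras into pieces which are Morita equivalent to commutative algebras. The argument does not pass through dynamic asymptotic dimension, although it also recovers their bound for that invariant.
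\end{abstract}

\maketitle

\section{Introduction}

Infinite-dimensional simple separable unital $\Cs$-algebras of finite nuclear dimension which satisfy the universal coefficient theorem (UCT) are determined by $K$-theory and traces \cite{GLN, EGLN, TWW}. For algebras built from amenable groupoids the UCT is automatic \cite{Tu}, and the task is to bound the nuclear dimension. Toms and Winter did this for minimal homeomorphisms of finite-dimensional spaces \cite{TW}. Guentner, Willett and Yu later gave a general bound for principal \'etale groupoids in terms of their dynamic asymptotic dimension \cite{GWY}.

Smale spaces are Ruelle's topological models for uniformly hyperbolic systems such as shifts of finite type, solenoids and Anosov diffeomorphisms \cite{RueTF}. One may identify two points of a Smale space $(X,\varphi)$ when their orbits are asymptotic in the future, in the past, or in both directions. This leads to the stable, unstable and homoclinic groupoids and their $\Cs$-algebras \cite{RueNC, Put, PS}.

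Deeley and Strung proved that these algebras have finite nuclear dimension, and deduced that the homoclinic algebras of mixing Smale spaces are classifiable \cite{DS}. Their dimension estimate has three stages. A sequence of lemmas, in which subgroupoids are assembled from local product charts, shows that the stable and unstable groupoids have dynamic asymptotic dimension at most $\dim X$. Next, \cite[Theorem 8.6]{GWY} converts this into a bound on nuclear dimension; behind that theorem lie a construction of almost invariant partitions of unity and the dimension theory of subhomogeneous algebras. Finally, the homoclinic algebra is reached through Putnam's Morita equivalence with the tensor product of the other two.

In this paper all three stages are replaced by two observations. First, the almost invariant partition of unity need not be constructed: any fixed partition of unity on $X$, composed with a high power of $\varphi$, is already almost invariant. Second, the relation ``the two orbits stay close from time $n$ on'' becomes a \emph{proper} equivalence relation once the position at time $n$ is confined to a small set. This is a consequence of expansiveness and needs no charts. The $\Cs$-algebra of a proper equivalence relation is Morita equivalent to a commutative one, and the estimate follows at once. By recording the positions at times $n$ and $-n$ together, we treat the homoclinic algebra in the same argument. Apart from basic facts on groupoids and on dimension, the estimate quotes only Ma\~n\'e's theorem that $\dim X<\infty$, which is also used in \cite{DS}. For the last step we apply the abstract classification theorem, about which we have nothing new to say.

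Several ingredients have precedents. Pulling back a coloured cover of $X$ along $\varphi^n$ is the idea of \cite{DS}. The asymptotic centrality we exploit is a form of the asymptotic abelianness in \cite{Put}, and our equivalence relations are localised versions of the sets used there to topologise the groupoids. Cutting with approximately central elements and approximating each piece is the method of \cite[Section 8]{WZ} and \cite[Section 8]{GWY}; the latter also uses Proposition~\ref{proper} for compact groupoids.

Section~\ref{prelim} introduces the groupoids and lists the three properties of them that we use. Section~\ref{dims} recalls the two notions of dimension. The dimension estimates are proved in Section~\ref{main} and the classification theorem in Section~\ref{class}, which ends with an optional direct proof of quasidiagonality. Section~\ref{remarks} comments on general expansive systems.

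\section{Preliminaries}\label{prelim}

Throughout, $(X,d)$ is an infinite compact metric space and $\varphi$ is a homeomorphism of $X$. The system is \emph{irreducible} if, for all nonempty open $U,V\subset X$, the set $\varphi^n(U)$ meets $V$ for some $n>0$. It is \emph{mixing} if this happens for all large $n$.

\subsection*{Smale spaces}

\begin{defn}[\cite{RueTF}]
We call $(X,\varphi)$ a Smale space if there are constants $\epsilon_X>0$ and $0<\lambda<1$, and a continuous map $(x,y)\mapsto[x,y]\in X$ defined for $d(x,y)<\epsilon_X$, such that
\[ [x,x]=x,\qquad [x,[y,z]]=[x,z],\qquad [[x,y],z]=[x,z],\qquad \varphi[x,y]=[\varphi x,\varphi y] \]
whenever both sides make sense, and such that
\begin{itemize}
\item[C1.] $[x,y]=y$ implies $d(\varphi x,\varphi y)\le\lambda d(x,y)$,
\item[C2.] $[x,y]=x$ implies $d(\varphi^{-1}x,\varphi^{-1}y)\le\lambda d(x,y)$.
\end{itemize}
\end{defn}

Reversing the order of the bracket makes $(X,\varphi^{-1})$ a Smale space too. The next lemma is standard.

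\begin{lemma}\label{expansive}
There is $c\in(0,\epsilon_X)$ with the following property. If $d(\varphi^mx,\varphi^my)\le c$ for all $m\ge0$, then $d(\varphi^mx,\varphi^my)\le\lambda^md(x,y)$ for all $m\ge 0$; and likewise for $\varphi^{-1}$. In particular $\varphi$ is expansive: if $d(\varphi^mx,\varphi^my)\le c$ for all $m\in\mathbb Z$, then $x=y$.
\end{lemma}

\begin{proof}
Choose $c$ so that $d(x,y)\le c$ implies $d([x,y],y)<\epsilon_X$. For $x,y$ as in the statement put $z_m=[\varphi^mx,\varphi^my]=\varphi^m[x,y]$. Since $[z_m,\varphi^my]=z_m$, repeated use of C2 gives $d(z_0,y)\le\lambda^m\epsilon_X$ for every $m$. So $z_m=\varphi^my$ for all $m$, and C1 gives the estimate. Shrink $c$ so that it also serves for $\varphi^{-1}$. For the last claim, start from time $-m$ to get $d(x,y)\le\lambda^mc$.
\end{proof}

We fix such a $c$. By Ma\~n\'e's theorem \cite{Man}, a compact metric space which carries an expansive homeomorphism has finite covering dimension, so $\dim X<\infty$.

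\subsection*{Topological groupoids}

All our groupoids are equivalence relations $G$ on a space $T$, carrying a second countable, locally compact, Hausdorff, \'etale topology. The range and source of $(x,y)$ are $x$ and $y$. We write $\Cs(G)$ for the reduced $\Cs$-algebra; see \cite{Sims} for background. Three elementary facts will be used.
\begin{itemize}
\item A bounded continuous function $g$ on $T$ is a multiplier of $\Cs(G)$ of norm at most $\|g\|_\infty$, and $(gag)(x,y)=g(x)a(x,y)g(y)$ for $a\in C_c(G)$.
\item If $a\in C_c(G)$ is supported in a union of $M$ bisections, then $\|a\|\le M\|a\|_\infty$. So for functions supported in a fixed compact set, uniform convergence implies norm convergence.
\item If $R\subset G$ is an open subgroupoid, extension by zero embeds $\Cs(R)$ in $\Cs(G)$.
\end{itemize}

\subsection*{Groupoids associated to Smale spaces}

Let $(X,\varphi)$ be an irreducible Smale space and $P$ a finite invariant set of periodic points. Let $X^u(P)$ consist of the points which are asymptotic to a point of $P$ under $\varphi^{-1}$. It is a second countable locally compact space, with a base given by the local unstable sets
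\[ X^u(z,\epsilon)=\{x\mid d(z,x)<\epsilon,\ [z,x]=z\}. \]
It is a countable union of compact sets which embed in $X$, so $\dim X^u(P)\le\dim X$ by the countable sum theorem \cite{Eng}.

We consider two cases simultaneously. In each there are a space $T$, a compact metric space $Y$ and continuous maps $\sigma_n:T\to Y$, for $n\ge0$:
\[
\begin{array}{llll}
\text{stable case:} & T=X^u(P), & Y=X, & \sigma_n(x)=\varphi^nx;\\[2pt]
\text{homoclinic case:} & T=X, & Y=X\times X, & \sigma_n(x)=(\varphi^nx,\varphi^{-n}x).
\end{array}
\]
Here $X\times X$ has the maximum metric. Let $d_n(x,y)$ be the distance in $Y$ from $\sigma_n(x)$ to $\sigma_n(y)$.

\begin{defn}[\cite{RueNC, Put, PS}]
The equivalence relation
\[ G=\{(x,y)\in T\times T\mid d_n(x,y)\to0\} \]
is called the stable groupoid $G_S(P)$ in the first case and the homoclinic groupoid $G_H$ in the second. The unstable groupoid $G_U(P)$, with unit space $X^s(P)$, is the stable groupoid of $(X,\varphi^{-1})$.
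\end{defn}

By construction, a basic neighbourhood of $(v,w)\in G$ is an open bisection $\{(h(z),z)\}$. Here $z$ runs over a small neighbourhood of $w$ in $T$ and, for a large $N$,
\[ h(z)=\varphi^{-N}[\varphi^Nz,\varphi^Nv]\qquad\text{or}\qquad h(z)=\big[\varphi^{-N}[\varphi^Nz,\varphi^Nv],\ \varphi^{N}[\varphi^{-N}v,\varphi^{-N}z]\big] \]
in the stable and homoclinic case respectively. We shall not need these formulas again. What matters is that, by C1 and C2, $h$ is a \emph{local conjugacy}: a homeomorphism between open subsets of $T$ with $\sup_z d_n(h(z),z)\to0$. We thus have the following three properties.

\begin{enumerate}[label=(P\arabic*)]
\item $G$ is covered by open bisections which are graphs of local conjugacies. Hence $d_n\to0$ uniformly on each compact subset of $G$.
\item If $d_m(x,y)\le c$ for all $m\ge n$, then $d_m(x,y)\le\lambda^{m-n}d_n(x,y)$ for all $m\ge n$.
\item Each point of $T$ has a neighbourhood in which any two points $x,y$ with $d_m(x,y)\le c$ for all $m\ge0$ are equal.
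\end{enumerate}

Indeed, (P2) is Lemma~\ref{expansive}, and (P3) in the homoclinic case is expansiveness. In the stable case, C2 shows that two points of $X^u(z,c/2)$ remain within $c$ of each other at all negative times, so expansiveness applies again.

\section{Nuclear dimension and dynamic asymptotic dimension}\label{dims}

\begin{defn}[\cite{WZ}]
A $\Cs$-algebra $A$ satisfies $\dimnuc A\le k$ if, for each finite $\mathcal F\subset A$ and each $\epsilon>0$, there are a finite-dimensional $\Cs$-algebra $F=F^{(0)}\oplus\dots\oplus F^{(k)}$ and completely positive maps $\psi:A\to F$ and $\eta:F\to A$ such that $\psi$ is contractive, each $\eta|_{F^{(l)}}$ is contractive and of order zero, and $\|\eta\psi(a)-a\|<\epsilon$ for $a\in\mathcal F$.
\end{defn}

As $\|\eta\psi\|\le k+1$, it is enough to take $\mathcal F$ from a dense subset. Nuclear dimension is a Morita invariant of separable algebras, and $\dimnuc C_0(Q)=\dim Q$ for second countable locally compact Hausdorff $Q$ \cite[Corollary 2.8 and Proposition 2.4]{WZ}.

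\begin{defn}[\cite{GWY}]
An \'etale groupoid $G$ has dynamic asymptotic dimension at most $D$ if, for each open relatively compact $K\subset G$, the set $r(K)\cup s(K)$ is covered by open sets $U_0,\dots,U_D$ of units such that each set $\{\gamma\in K\mid r(\gamma),s(\gamma)\in U_i\}$ generates a relatively compact subgroupoid.
\end{defn}

An \'etale equivalence relation $R$ on $W$ is \emph{proper} if $R\cap(C\times C)$ is compact in $R$ for every compact $C\subset W$. The following is well known.

\begin{prop}\label{proper}
If $R$ is proper, then $\dimnuc\Cs(R)\le\dim W$.
\end{prop}

\begin{proof}
Properness makes $R\to W\times W$ a closed embedding. The quotient map $W\to W/R$ is open because $R$ is \'etale, and locally injective because the diagonal is open in $R$. So it is a local homeomorphism onto a second countable locally compact Hausdorff space, and $\dim W/R\le\dim W$ by the countable sum theorem. The $\Cs$-algebra of the equivalence relation of a surjective local homeomorphism is Morita equivalent to the algebra of functions on the target, here $C_0(W/R)$; see \cite{Kum}, or the equivalence theorem \cite{MRW, SW}.
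\end{proof}

\section{Proper subgroupoids and the nuclear dimension of Smale space $\Cs$-algebras}\label{main}

In this section $G$ is either $G_S(P)$ or $G_H$, with $T$, $Y$, $\sigma_n$ and $d_n$ as in Section~\ref{prelim}. Put $D=\dim Y$.

\begin{lemma}\label{local}
Let $n\ge0$, and let $W\subset T$ be an open set such that $d_n(x,y)\le c/2$ for all $x,y\in W$. Then
\[ R=\{(x,y)\in W\times W\mid d_m(x,y)\le c\text{ for all }m\ge n\} \]
is a proper open subgroupoid of $G$ with unit space $W$.
\end{lemma}

\begin{proof}
By (P2), a pair in $R$ satisfies the better bound $d_m(x,y)\le\lambda^{m-n}c/2$ for $m\ge n$. Hence $R\subset G$, and $R$ is transitive by the triangle inequality.

Given $(x,y)\in R$, take $h$ as in (P1) with $h(y)=x$. For all large $m$ we have $d_m(h(z),z)\le c$ on the whole domain of $h$. For the finitely many other $m\ge n$ this holds near $y$, since $d_m(x,y)\le c/2$. After shrinking its domain, the graph of $h$ therefore lies in $R$. So $R$ is open.

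Let $C\subset W$ be compact and let $(x_k,y_k)$ be a sequence in $R\cap(C\times C)$. Pass to a subsequence with $x_k\to x$ and $y_k\to y$ in $C$. Then $(x,y)\in R$, as each $d_m$ is continuous. Choose $h$ for $(x,y)$ as above. For large $k$, transitivity gives $(x_k,h(y_k))\in R$, so $d_m(x_k,h(y_k))\le c$ for $m\ge n$. Both points tend to $x$, so for large $k$ this also holds for $m<n$, and (P3) gives $x_k=h(y_k)$. Thus $(x_k,y_k)\to(x,y)$ in $G$.
\end{proof}

Since $\dim Y=D$, we can cover $Y$ by open sets $V_0,\dots,V_D$, each a finite disjoint union of open sets of diameter at most $c/2$ \cite[Proposition 1.5]{KW}. We call these smaller sets the \emph{pieces} of $V_i$. Fix, once and for all, continuous functions $f_i:Y\to[0,1]$ with
\[ \supp f_i\subset V_i,\qquad f_0^2+\dots+f_D^2=1. \]

\begin{lemma}\label{cut}
Let $K\subset G$ be compact. For every sufficiently large $n$ there are proper open subgroupoids $R_0,\dots,R_D$ of $G$, with unit spaces $\sigma_n^{-1}(V_i)$, such that
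\[ \{(x,y)\in K\mid \sigma_n(x),\sigma_n(y)\in\supp f_i\}\subset R_i. \]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{local} to $W=\sigma_n^{-1}(V)$ for each piece $V$ of $V_i$, and let $R_i$ be the disjoint union of the resulting groupoids. By compactness there is $\delta\in(0,c)$ such that, for each $i$, points of $\supp f_i$ at distance less than $\delta$ lie in the same piece of $V_i$. The inclusion holds as soon as $d_m<\delta$ on $K$ for all $m\ge n$, which by (P1) is true for large $n$.
\end{proof}

\begin{theorem}\label{dimthm}
We have
\[ \dimnuc\Cs(G)\le(D+1)(\dim T+1)-1, \]
and $G$ has dynamic asymptotic dimension at most $D$.
\end{theorem}

\begin{proof}
Let $\mathcal F\subset C_c(G)$ be a finite set, supported in a compact set $K$, and let $\epsilon>0$. Put $g_i=f_i\circ\sigma_n$. For $a\in\mathcal F$,
\[ \Big(a-\sum_ig_iag_i\Big)(x,y)=\frac12\sum_i\big(g_i(x)-g_i(y)\big)^2a(x,y). \]
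This function is supported in $K$. By (P1) and the uniform continuity of the $f_i$, it tends to zero uniformly as $n\to\infty$, and hence in norm. Fix $n$ so large that its norm is less than $\epsilon$ for all $a\in\mathcal F$ and Lemma~\ref{cut} applies. Then $g_iag_i\in C_c(R_i)\subset\Cs(R_i)$ for $a\in\mathcal F$.

By Proposition~\ref{proper}, $\dimnuc\Cs(R_i)\le\dim T$. Choose a corresponding approximation $(F_i,\psi_i,\eta_i)$ of $\Cs(R_i)$ which is accurate to within $\epsilon/(D+1)$ on $g_i\mathcal Fg_i$. By Arveson's theorem, $\psi_i$ extends to a completely positive contraction on $\Cs(G)$. On $F=\bigoplus_iF_i$, and with values in it, define
\[ \eta(b_0,\dots,b_D)=\sum_i\eta_i(b_i),\qquad \psi(a)=\big(\psi_i(g_iag_i)\big)_{i=0}^D. \]
Then $\psi$ is a completely positive contraction, $\eta$ is contractive and of order zero on each of $(D+1)(\dim T+1)$ summands, and $\|\eta\psi(a)-a\|<2\epsilon$ for $a\in\mathcal F$. This proves the first claim.

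For the second, let $K\subset G$ be open and relatively compact, and apply Lemma~\ref{cut} to $\overline K$. The open sets $U_i=\{x\in T\mid f_i(\sigma_n(x))>0\}$ cover $T$. The set
\[ C_i=\big(r(\overline K)\cup s(\overline K)\big)\cap\sigma_n^{-1}(\supp f_i) \]
is a compact subset of the unit space of $R_i$. Every element of $K$ with range and source in $U_i$ lies in $R_i\cap(C_i\times C_i)$, which is a compact subgroupoid.
\end{proof}

Applying the theorem to $\varphi$ and to $\varphi^{-1}$, and using $\dim(X\times X)\le2\dim X<\infty$, we obtain the following.

\begin{cor}\label{finite}
Let $(X,\varphi)$ be an irreducible Smale space and $P$ a finite invariant set of periodic points. Then $G_S(P)$ and $G_U(P)$ have dynamic asymptotic dimension at most $\dim X$, and $G_H$ has dynamic asymptotic dimension at most $2\dim X$. All three $\Cs$-algebras have finite nuclear dimension:
\begin{align*}
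\dimnuc\Cs(G_S(P))&\le(\dim X+1)(\dim X^u(P)+1)-1,\\
\dimnuc\Cs(G_U(P))&\le(\dim X+1)(\dim X^s(P)+1)-1,\\
\dimnuc\Cs(G_H)&\le(2\dim X+1)(\dim X+1)-1.
\end{align*}
\end{cor}

\section{Structure and classification}\label{class}

We quote the classification theorem in the following form; see \cite[Corollary D and Section 6]{TWW}.

\begin{theorem}[\cite{Ell, GLN, EGLN, TWW}]\label{abstract}
Let $A$ and $B$ be separable, simple, unital, infinite-dimensional $\Cs$-algebras which have finite nuclear dimension, satisfy the UCT and admit tracial states. Then $A$ and $B$ are approximately subhomogeneous, and every isomorphism between their Elliott invariants is induced by a $^*$-isomorphism.
\end{theorem}

\begin{theorem}\label{classthm}
The homoclinic algebras of mixing Smale spaces are classified by the Elliott invariant. More precisely, let $A$ and $B$ be two such algebras. Then
\begin{enumerate}[label=(\roman*)]
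\item $A$ is approximately subhomogeneous;
\item every isomorphism
\[ (K_0(A),K_0(A)_+,[1_A],K_1(A))\to(K_0(B),K_0(B)_+,[1_B],K_1(B)) \]
is induced by a $^*$-isomorphism $A\to B$.
\end{enumerate}
\end{theorem}

\begin{proof}
The algebra $A=\Cs(G_H)$ is separable and unital, and it is infinite-dimensional because it contains $C(X)$. It is simple and $G_H$ is amenable \cite[Theorems 1.1 and 1.3]{PS}, so $A$ satisfies the UCT \cite[Proposition 10.7]{Tu}. It has exactly one tracial state \cite{Put, Hou}. By Corollary~\ref{finite} its nuclear dimension is finite. The same holds for $B$, so Theorem~\ref{abstract} applies and gives (i).

For a unital nuclear algebra every state on $K_0$ comes from a tracial state \cite{BR, Haa}. Hence $K_0(A)$ and $K_0(B)$ each have a single state, and an isomorphism as in (ii) automatically respects the pairing with the trace. It is therefore an isomorphism of Elliott invariants, and Theorem~\ref{abstract} gives (ii).
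\end{proof}

This completes the proof of the main results.

\subsection*{Quasidiagonality}

As noted in \cite{DS}, the quasidiagonality theorem of \cite{TWW}, which enters Theorem~\ref{abstract}, can be avoided by showing directly that $A$ is quasidiagonal. In that case $A\otimes\mathcal U$ is tracially AF for UHF algebras $\mathcal U$ of infinite type \cite[Theorem 6.1]{MS}, so $A\otimes\mathcal Z$ is classifiable \cite[Theorem 5.4]{LN}, while $A\cong A\otimes\mathcal Z$ by Corollary~\ref{finite} and \cite[Corollary 7.3]{Win}. The proof of quasidiagonality in \cite{DS} goes through the tensor product of the stable and unstable algebras.

For readers who prefer that route, we show that quasidiagonality can be read off from periodic points, in the spirit of Pimsner's use of periodic pseudo-orbits \cite{Pim}. Nothing above depends on this. We use the closing lemma for Smale spaces \cite[Chapter 7]{RueTF}: for each $\beta>0$ there is $\alpha>0$ such that, for any $n\geq 1$ and any $x$ with $d(\varphi^{-n}x,\varphi^nx)<\alpha$, there is $y=\varphi^{2n}y$ with
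\[ \rho_n(x,y):=\max_{|j|\le n}d(\varphi^jx,\varphi^jy)\le\beta. \]

\begin{prop}\label{qd}
The homoclinic algebra of a mixing Smale space is quasidiagonal.
\end{prop}

\begin{proof}
Let $E_n$ be the set of fixed points of $\varphi^{2n}$. Distinct points of $E_n$ satisfy $\rho_n>c$ by expansiveness, so $E_n$ is finite. By mixing and the closing lemma it is nonempty for large $n$. Let $p_n(x)$ be a point of $E_n$ which is $\rho_n$-nearest to $x$. Write $x\approx x'$ to mean that $\rho_n(x,x')\to0$ as $n\to\infty$, uniformly over the points under consideration.

Let $g$ and $h$ be local conjugacies and let $L\subset\dom g$ be compact.
\begin{enumerate}[label=(\alph*)]
\item For $y\in E_n\cap\dom h$ we have $p_nhy\approx hy$. This is the closing lemma, since $\varphi^{\pm n}hy$ are both close to $\varphi^ny=\varphi^{-n}y$.
\item If $x\in L$ and $x\approx x'$, then $x'\in\dom g$ for large $n$, and $gx\approx gx'$. Indeed, $\varphi^jg$ is uniformly close to $\varphi^j$ when $|j|$ is large, and the finitely many remaining maps $\varphi^jg$ are uniformly continuous near $L$.
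\end{enumerate}
For $y\in E_n$ with $hy\in L$, these give $p_ngp_nhy\approx gp_nhy\approx ghy\approx p_nghy$. The outer terms lie in $E_n$, so for all large $n$
\begin{equation}\label{compose}
p_ngp_nhy=p_nghy\qquad(y\in E_n,\ hy\in L).
\end{equation}
Taking $g=h^{-1}$, we find that $p_nh^{-1}$ is eventually a left inverse of $p_nh$ on the points of $E_n$ in any given compact subset of $\dom h$.

Define unital linear maps $\pi_n:C_c(G_H)\to\mathcal B(\ell^2(E_n))$ by
\[ \pi_n(a)e_y=\sum_xa(x,y)e_{p_n(x)}. \]
Suppose that $a$ and $b$ are supported in bisections as in (P1), given by $g$ and $h$; such functions span $C_c(G_H)$. Regard them as continuous functions on $X$ through the source map. Then $\pi_n(b)e_y=b(y)e_{p_nhy}$. For large $n$ this matrix has at most one nonzero entry in each row and column, so its norm is at most $\|b\|_\infty$. The same applies to $a$, $ab$ and $b^*$. To show that $\pi_n(a)\pi_n(b)-\pi_n(ab)$ and $\pi_n(b)^*-\pi_n(b^*)$ tend to zero in norm, it thus suffices to show that their entries tend to zero uniformly.

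For the product, compare
\[ \pi_n(a)\pi_n(b)e_y=a(p_nhy)b(y)\,e_{p_ngp_nhy},\qquad \pi_n(ab)e_y=a(hy)b(y)\,e_{p_nghy}. \]
The coefficients differ by $o(1)$, by (a). If $hy\in\supp a$, the basis vectors agree by \eqref{compose}; otherwise both coefficients are $o(1)$. For the adjoint, suppose that the $(z,y)$ entry of $\pi_n(b)$ is nonzero. Then $z=p_nhy$ and $y=p_nh^{-1}z$, so the $(y,z)$ entry of $\pi_n(b^*)$ is $b^*(z)=b^*(hy)+o(1)=\overline{b(y)}+o(1)$. The same holds with $b$ and $b^*$ exchanged.

The $\pi_n$ therefore define a unital $^*$-homomorphism from $C_c(G_H)$ to the quotient $\prod_n\mathcal B(\ell^2(E_n))/\bigoplus_n\mathcal B(\ell^2(E_n))$. It extends to $\Cs(G_H)$ by amenability, and the extension is injective by simplicity. A separable nuclear $\Cs$-algebra which embeds in such a quotient of a product of matrix algebras is quasidiagonal \cite[Theorem 5.2.2]{BK}.
\end{proof}

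\section{Further remarks}\label{remarks}

Section~\ref{main} makes no use of the bracket, and part of it survives for an arbitrary expansive homeomorphism of a compact metric space $X$. In that setting Thomsen's homoclinic groupoid $G$ is by definition the union of the graphs of all local conjugacies \cite{Tho}, so (P1) holds. Properties (P2) and (P3) hold for Fried's adapted metric \cite[Lemma 2]{Fri}.

The sets $R_i$ of Lemma~\ref{cut} may now fail to lie in $G$. They are still equivalence relations, and they still contain the indicated part of $K$. Two distinct points in one class satisfy $d_m>c$ for some $m<n$, so by compactness of $X$ the classes have at most $M$ points, for some $M\geq 2$. Removing loops from a chain, we see that each element of the groupoid generated by $\{\gamma\in K\mid r(\gamma),s(\gamma)\in U_i\}$ is a product of at most $M$ elements of $K\cup K^{-1}$. This groupoid is therefore relatively compact, and $G$ has dynamic asymptotic dimension at most $2\dim X<\infty$.

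By \cite[Theorem 8.6]{GWY}, a principal \'etale groupoid with finite dynamic asymptotic dimension and finite-dimensional unit space has a reduced $\Cs$-algebra of finite nuclear dimension. So $\Cs(G)$ is nuclear, and hence $G$ is amenable \cite{ADR}. Amenability in this generality is listed as an open problem in the introduction of \cite{DSt}.

\end{document}
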